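\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,linktoc=page,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Lines and one double line: a short proof]
{Postulation of generic lines and one double line in $\PP^n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Aladpoosh says that a generic union of $s$ lines and one double
line in $\PP^n$, $n\geq 3$, imposes the expected number of conditions on forms
of degree $d$, unless $(n,s,d)=(4,2,2)$. We give a short proof of the full
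statement. The only postulation theorem it uses is that of Hartshorne and
Hirschowitz on reduced lines. After the case of $\PP^3$, a single
specialization, in which the support of the double line lies in a hyperplane,
handles every $n\geq 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The postulation problem asks how many conditions a closed subscheme
$X\subset\PP^n$ imposes on the hypersurfaces of a given degree $d$. One says
that $X$ has \emph{good postulation} in degree $d$ when the restriction map
$$H^0(\OO_{\PP^n}(d))\longrightarrow H^0(\OO_X(d))$$
is injective or surjective.

Among reduced schemes, the basic result is due to Hartshorne and Hirschowitz
\cite{HH}: generic lines in $\PP^n$, $n\geq3$, have good postulation in every
degree. Carlini, Catalisano and Geramita extended it to unions of lines and
sundials, that is, limits of pairs of skew lines \cite{CCG3}. Lines together
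with one fat point were settled in \cite{CCG4}, \cite{AB} and \cite{B1}. For
lines together with one double line, Aladpoosh proved the following
\cite[Theorem 1.1]{A}.

\begin{thm}\label{th1}
Let $n,d\in\NN$ with $n\geq3$, and let $X\subset\PP^n$ be a generic union of
one double line and $s\geq1$ lines. Then
$$h^0(\II_X(d))=\max\left\{\binom{d+n}{n}-(nd+1)-s(d+1),\,0\right\},$$
unless $(n,s,d)=(4,2,2)$, where the left side is $1$ and the right side is $0$.
\end{thm}

Later work treats, in $\PP^3$, one line of higher multiplicity in large degree
\cite{BDSSS} and several double lines \cite{B2}. Both papers quote Theorem
\ref{th1}.

Our purpose is to give a simpler proof of this theorem. The proof in \cite{A}
is an induction on $d$. In its general step for $n\geq4$ the double line is
transversal to a hyperplane. The trace then contains a double point and some
degenerate conics, and it needs a second specialization, of one kind for $n=4$
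and of another for $n\geq5$. Besides the Hartshorne--Hirschowitz theorem, that
proof uses the theorem on lines and a double point, the theorem on sundials, a
lemma of \cite{HH} on arbitrarily many double points of a quadric, and an
appendix of eleven numerical assertions.

We use induction on $n$ instead, with the support of the double line inside the
hyperplane. The residual then consists of reduced lines and points. The trace
again contains conics, but these cost nothing at the next step of the
induction: one line of each conic goes into the hyperplane and the other stays
generic. No second specialization is needed, the three additional results are
not used, and the appendix shrinks to one short lemma. In $\PP^3$, the one
difficult residue class of $d$ modulo $3$ is settled in a single step by a grid
of lines on a quadric.

Most of the individual devices have precedents. The Horace method, the use of a
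quadric, and the embedded point created when two lines collide come from
\cite{Hir} and \cite{HH}. Sending that point to the residual is the way
sundials are used in \cite{A}, following \cite{CCG3,CCG4}; see also \cite{AC}.
The support of the double line is placed on the divisor in \cite{A} for $n=3$,
$d\equiv2\pmod 3$, and for $n=4$, $d=3,4$. On the quadric this is done
systematically in \cite{BDSSS} and \cite{B2}, which also carry degenerate
conics through their inductions, and Lemma \ref{quad} below is of the same
kind. Lines from both rulings of a quadric are a familiar tool for the maximal
rank of space curves, see e.g.\ \cite{BEF}. Our contribution is the arrangement
of the induction and the grid argument in \S\ref{s3}.

\subsubsection*{The structure of the paper}
Section \ref{bb} fixes notation and proves the one degeneration lemma that we
need. Section \ref{out} deals with $d\leq2$ and states the form of the theorem
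suited to induction. It is proved for $n=3$ in Section \ref{s3} and for
$n\geq4$ in Section \ref{sn}. The numerical lemma is in Section \ref{app}.

\section{Background}\label{bb}

As in \cite{A}, the ground field $k$ is algebraically closed of characteristic
zero.

\subsection{Notations}
We write $x^+=\max\{x,0\}$, and $X+Y$ for the scheme defined by
$\II_X\cap\II_Y$. The \emph{double line} $2L$ is defined by $\II_L^2$. A
\emph{conic} always means a union of two distinct lines that meet.

For a smooth hypersurface $D$, the \emph{residual} $\Res_D(X)$ is defined by
$(\II_X:\II_D)$, and the \emph{trace} $\Tr_D(X)$ is the subscheme $X\cap D$ of
$D$. The residual of a union is the union of the residuals. If $L\subset D$,
then $\Res_D(2L)=L$ and $\Tr_D(2L)$ is the double of $L$ in $D$. If $L$ is
transversal to $D$, then $\Res_D(2L)=2L$ and $\Tr_D(2L)$ consists of double
points of $D$.

For $0\leq 2c\leq s$, let $X_n(s,c)\subset\PP^n$ be a generic union of one
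double line, $c$ conics and $s-2c$ lines. It has $s$ simple lines in all. With
the degree $d$ understood, put
\begin{align*}
h_n(s,c)&=h^0(\II_{X_n(s,c)}(d)),\\
v_n(s,c)&=\binom{d+n}{n}-(nd+1)-s(d+1)+c.
\end{align*}
A line, a conic and a double line impose $d+1$, $2d+1$ and $nd+1$ conditions
respectively, so $h_n(s,c)\geq v_n(s,c)^+$. We call $X_n(s,c)$ \emph{good} if
equality holds.

The tuples consisting of a double line, $c$ conics and $s-2c$ lines form an
irreducible variety. Over it, the forms containing any one member of the tuple
make up a vector bundle, so the dimension of the space of forms containing all
members is upper semicontinuous. Thus \emph{every such tuple gives an upper
bound for $h_n(s,c)$}, even if its members meet.

\subsection{Preliminary lemmas}

\begin{rem}\label{crit}
Fix $n,d,c$, and call an integer $s$ \emph{critical} if $|v_n(s,c)|\leq d$. The
critical values are the largest $s$ with $v_n(s,c)\geq0$ and the smallest $s$
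with $v_n(s,c)\leq0$. Adding a line lowers $h_n(s,c)$ by an amount between $0$
and $d+1$. Hence, if the critical values are at least $2c$ and $X_n(s,c)$ is
good for them, then it is good for all $s\geq2c$.
\end{rem}

The next lemma is standard; for part (ii) compare \cite{CM}.

\begin{lem}\label{pts}
Let $W$ be a finite-dimensional space of sections of a line bundle on an
integral variety $V$, and let $m\geq0$.
\begin{itemize}
\item[(i)] The sections in $W$ vanishing at $m$ generic points form a space of
dimension $(\dim W-m)^+$.
\item[(ii)] If $V$ is a line, the same holds for the sections vanishing to
order at least $m$ at one generic point.
\end{itemize}
\end{lem}

\begin{proof}
For (i), a nonzero section does not vanish at a generic point. For (ii), view
$W$ as a space of polynomials in one variable. In characteristic zero the
Wronskian of a basis is nonzero, so the derivatives of orders
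$0,\dots,\dim W-1$ at a generic point form a basis of $W^*$.
\end{proof}

\subsection{What was previously known}
We use one result from the literature.

\begin{thm}[Hartshorne--Hirschowitz, {\cite[Theorem 0.1]{HH}}]\label{HHth}
If $Y\subset\PP^n$, $n\geq3$, is a generic union of $s$ lines, then for all
$d\geq0$
$$h^0(\II_Y(d))=\left(\binom{d+n}{n}-s(d+1)\right)^+.$$
\end{thm}

All pairs of skew lines are projectively equivalent. So the formula still holds
when one line of $Y$, or two skew lines, are fixed in advance.

\subsection{A degeneration approach}
When two components collide at a point of a divisor, that point may be added to
the residual. The following form of Castelnuovo's inequality says this without
computing any limit scheme.

\begin{lem}\label{cas}
Let $D\subset\PP^n$ be a smooth hypersurface of degree $\delta\leq d$, and let
$Z=Z_1+\cdots+Z_m$ be a union of closed subschemes. Let $\Sigma\subset D$ be a
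finite set, possibly empty, each point of which lies on at least two of the
$Z_i$. Then there are projective transformations $g_i$ such that
$Z'=g_1Z_1+\cdots+g_mZ_m$ satisfies
$$h^0(\II_{Z'}(d))\leq h^0(\II_{\Res_D(Z)+\Sigma}(d-\delta))
+h^0(D,\II_{\Tr_D(Z)}(d)).$$
In particular, if the $Z_i$ are a double line, $c$ conics and $s-2c$ lines,
the right side is an upper bound for $h_n(s,c)$.
\end{lem}

\begin{proof}
Choose an affine chart containing $\Sigma$, and let $f$ be an equation of $D$.
Choose $w_1,\dots,w_m\in k^n$ with $\nabla f(P)\cdot(w_i-w_j)\neq0$ for all
$P\in\Sigma$ and $i\neq j$. Let $g_i(\lambda)$ be the translation by
$\lambda w_i$, and let $W_\lambda$ be the space of forms of degree $d$
containing every $g_i(\lambda)Z_i$. Its dimension is constant for generic
$\lambda\in k$. Let $W$ be the limit of these spaces in the Grassmannian as
$\lambda\to0$. It suffices to bound $\dim W$.

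Each $F\in W$ is the value at $0$ of a family $F_\lambda$, regular near $0$,
with $F_\lambda\in W_\lambda$ for generic $\lambda$. Hence $F$ contains $Z$,
and restriction maps $W$ to $H^0(D,\II_{\Tr_D(Z)}(d))$. If $P\in\Sigma$ lies on
$Z_i$ and $Z_j$, $i\neq j$, then
$$F_\lambda(P+\lambda w_i)=F_\lambda(P+\lambda w_j)=0.$$
Differentiating at $\lambda=0$ and subtracting gives
$\nabla F(P)\cdot(w_i-w_j)=0$. Now let $F=fG$ be in the kernel of the
restriction. Then $G$ contains $\Res_D(Z)$, and $\nabla F(P)=G(P)\nabla f(P)$
forces $G(P)=0$. So the kernel embeds in
$H^0(\II_{\Res_D(Z)+\Sigma}(d-\delta))$.
\end{proof}

\section{Outline of the proof of Theorem \ref{th1}}\label{out}

\subsection{The exceptional case}

\begin{prop}
Theorem \ref{th1} holds for $d\leq2$.
\end{prop}

\begin{proof}
For $d\leq1$ both sides are zero. For $d=2$ we project from the support $L$ of
the double line, as in \cite{A}. The quadrics containing $2L$ are the cones
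over quadrics of $\PP^{n-2}$. So we must count the quadrics of $\PP^{n-2}$
containing the images of the $s$ lines, and the expected answer is
$\big(\binom n2-3s\big)^+$. For $n\geq5$ this is Theorem \ref{HHth}. For $n=3$
each line maps onto $\PP^1$, and the answer is $0$. For $n=4$ the images are
generic lines of $\PP^2$. The answers for $s=1$, $s=2$, $s\geq3$ are then
$3,1,0$, against the expected $3,0,0$.
\end{proof}

\subsection{Rephrasing Theorem \ref{th1}}
What remains is the case $c=0$ of the following statement.

\begin{thm}\label{th2}
Let $n,d\geq3$, $0\leq c\leq d-1$ and $s\geq2c$. If $n=3$, or if $n=4$ and
$d\leq4$, assume that $c=0$. Then $X_n(s,c)$ is good.
\end{thm}

\subsection{Strategy of the proof}
Write $s=a+b$. We put $L$ and $b$ simple lines on a divisor, which is a quadric
for $n=3$ and a hyperplane for $n\geq4$. The other $a$ lines stay generic, and
each of the $c$ conics has one line of either kind. Lemma \ref{cas} then gives
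\begin{equation}\label{split}
h_n(s,c)\leq\rho^++\tau^+,\qquad \rho+\tau=v_n(s,c),
\end{equation}
where $\rho$ and $\tau$ are the virtual dimensions for the residual and the
trace. \emph{If \eqref{split} holds with $\rho\tau\geq0$, then $X_n(s,c)$ is
good}, because $\rho^++\tau^+=(\rho+\tau)^+$. Usually we arrange that $\rho=0$.
For $n\geq4$ this is done by letting $e\leq d-1$ pairs of lines collide in the
hyperplane, which is why Theorem \ref{th2} allows conics.

\section{Proof in $\PP^3$}\label{s3}

Let $d\geq3$, and fix a smooth quadric $Q\cong\PP^1\times\PP^1$. Recall that
$h^0(\OO_Q(i,j))=(i+1)(j+1)$ for $i,j\geq0$. Since any two points span a line,
$a$ generic lines meet $Q$ in $2a$ generic points of $Q$.

\begin{lem}\label{quad}
Let $s=a+b$ and $0\leq c\leq\min\{a,b\}$. Then \eqref{split} holds for $n=3$
with
$$\rho=(d-1)\left(\frac{d(d+1)}6-a-1\right),\qquad
\tau=(d-1-b)(d+1)-2a+c.$$
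\end{lem}

\begin{proof}
Take $L\subset Q$ of type $(1,0)$ and generic lines $L_1,\dots,L_a$ of $\PP^3$.
Take lines $N_1,\dots,N_b\subset Q$ of type $(1,0)$, where $N_i$ passes through
one point of $L_i\cap Q$ for $i\leq c$ and is generic for $i>c$. Apply Lemma
\ref{cas}, with $\Sigma=\emptyset$, to $2L$, the conics $L_i+N_i$ $(i\leq c)$
and the remaining lines.

The residual is $L+L_1+\cdots+L_a$, which contributes $\rho^+$ in degree $d-2$
by Theorem \ref{HHth}. The trace is a divisor of type $(b+2,0)$ together with
$2a-c$ generic points. Removing the divisor leaves these points to be imposed
on $\OO_Q(d-2-b,d)$, which gives $\tau^+$. Finally,
$\binom{d+3}3=\binom{d+1}3+(d+1)^2$ yields $\rho+\tau=v_3(s,c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} for $n=3$]
Here $c=0$.

\smallskip
\textbf{Case $d\equiv0,2\pmod3$.}
The number $d(d+1)/6$ is an integer. Apply Lemma \ref{quad} with
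$a=\min\{s,\,d(d+1)/6-1\}$. Either $\rho=0$, or else $\rho>0$, $b=0$ and
$\tau=d^2-1-2a>0$. In both cases $X_3(s,0)$ is good.

\smallskip
\textbf{Case $d\equiv1\pmod3$.}
Write $d=3t+1$ and $r=(3t^2+7t-2)/2$. Then $v_3(r,0)=2$, so the critical values
are $r$ and $r+1$. Lemma \ref{quad} with $b=2t$ gives $(\rho,\tau)=(-2t,-t)$
for $s=r+1$, and $(\rho,\tau)=(t,2-t)$ for $s=r$. It remains to show that
$h_3(r,0)\leq2$ when $t\geq3$.

Now put
$$b=2t+1,\qquad a=r-b-2=\frac{3t^2+3t-8}2,\qquad Y=X_3(a,0).$$
Here $Y$ is generic with respect to $Q$, so its double line is transversal to
$Q$. We complete $Y$ by a grid on $Q$, made of two lines $M_1,M_2$ of type
$(0,1)$ and generic lines $N_1,\dots,N_b$ of type $(1,0)$. Apply Lemma
\ref{cas}, taking for $\Sigma$ the $2b$ nodes of the grid.

The trace consists of the grid, two double points and $2a$ generic points.
Removing the grid leaves $\OO_Q(t,3t-1)$. Two double points impose independent
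conditions on cubic forms, hence on $\OO_Q(3,3)$, and hence on
$\OO_Q(t,3t-1)$. So the trace contributes
$$3t(t+1)-6-2a=2.$$

The residual is $Y$, so we must show that no nonzero element of
$W=H^0(\II_Y(d-2))$ vanishes on $\Sigma$. Let $K_i\subset W$ be the subspace of
forms containing $M_i$. Since $d-2=3t-1$, the previous case applies to $Y$, to
$Y+M_i$ and to $Y+M_1+M_2$. It gives
$$\dim W=4t+2=2b,\qquad \dim K_i=t+2\leq b,\qquad K_1\cap K_2=0.$$
Let $P_1\in M_1$ be generic, and let $W'\subset W$ consist of the forms whose
restriction to $M_1$ vanishes to order at least $b$ at $P_1$. We use Lemma
\ref{pts}(ii) three times.
\begin{itemize}
\item The restriction of $W$ to $M_1$ has dimension $3t\geq b$, so
$\dim W'=b$.
\item $K_2$ restricts injectively to $M_1$ and has dimension at most $b$, so
$W'\cap K_2=0$.
\item Thus $W'$ restricts injectively to $M_2$, and no nonzero element of $W'$
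vanishes on $M_2$ to order at least $b$ at a generic point $P_2$.
\end{itemize}
All pairs of skew lines with a marked point on each are projectively
equivalent, and $Y$ is generic. We may therefore assume that $P_1$ and $P_2$
lie on one line $N\subset Q$ of type $(1,0)$. We have then shown that no
nonzero element of $W$ vanishes on the divisor cut on $M_1+M_2$ by
$bN\in|\OO_Q(b,0)|$. By semicontinuity the same holds for the divisor cut by
$N_1+\cdots+N_b$, which is $\Sigma$.
\end{proof}

To pass to $\PP^4$ we need conics in $\PP^3$, but only in a range where Lemma
\ref{quad} applies directly.

\begin{prop}\label{conics}
Let $d\geq8$, $0\leq c\leq 3d/4$ and $\max\{2c,6\}\leq s\leq(d+1)(d+4)/8$. Then
$X_3(s,c)$ is good.
\end{prop}

\begin{proof}
Apply Lemma \ref{quad} with $b=\max\{c,3\}$ and $a=s-b\geq c$. We have
$\rho\geq0$, because
$$a+1\leq\frac{(d+1)(d+4)}8-2=\frac{d(d+1)}6-\frac{d^2-11d+36}{24}
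<\frac{d(d+1)}6.$$
For either value of $b$ we have $b(d-1)-c\leq 3d(d-2)/4$. Therefore
\begin{align*}
\tau&=d^2-1-2s-\big(b(d-1)-c\big)\\
&\geq d^2-1-\frac{(d+1)(d+4)}4-\frac{3d(d-2)}4=\frac{d-8}4\geq0.\qedhere
\end{align*}
\end{proof}

\section{Proof in $\PP^n$ for $n\geq4$}\label{sn}

\begin{lem}\label{hyp}
Let $n\geq4$, $d\geq3$, $s=a+b$, $0\leq c\leq\min\{a,b\}$ and $0\leq2e\leq b$.
Suppose that $X_{n-1}(b,e)$ is good and that $\binom{d+n-1}n\leq(a+2)d$. Then
\eqref{split} holds with
$$\rho=\binom{d+n-1}{n}-(a+1)d-e,\qquad \tau=v_{n-1}(b,e)-(a-c).$$
\end{lem}

\begin{proof}
Fix a hyperplane $H$ and two skew lines $L,M\subset H$. Choose in turn:
\begin{itemize}
\item lines $N_1,\dots,N_b\subset H$, generic subject to the condition that
$N_{2j-1}$ and $N_{2j}$ meet at a point $S_j$ for $1\leq j\leq e$;
\item points $P_1,\dots,P_a$, with $P_i$ generic on $N_i$ for $i\leq c$ and
generic in $H$ for $i>c$;
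\item a generic line $L_i\subset\PP^n$ through each $P_i$.
\end{itemize}
Each $N_i$ carries at most two of the points $P_1,\dots,P_a,S_1,\dots,S_e$, so
we could equally have chosen these points first, generically in $H$. Hence
$L_1,\dots,L_a$ are generic lines of $\PP^n$, and $\Sigma=\{S_1,\dots,S_e\}$ is
a generic subset of $H$, independent of them. Apply Lemma \ref{cas}, with $D=H$
and this $\Sigma$, to $2L$, the conics $L_i+N_i$ $(i\leq c)$ and the remaining
lines $L_i$ and $N_i$.

The trace is $X_{n-1}(b,e)$ together with $a-c$ generic points, so it
contributes $\tau^+$.

The residual is $Y=L+L_1+\cdots+L_a$. Theorem \ref{HHth} gives
$$h^0(\II_Y(d-1))=(\rho+e)^+,\qquad h^0(\II_{Y+M}(d-1))=0.$$
By the second equality, $H^0(\II_Y(d-1))$ restricts injectively to $H$. Lemma
\ref{pts}(i) now gives $h^0(\II_{Y+\Sigma}(d-1))=\rho^+$. The identity
$\rho+\tau=v_n(s,c)$ is Pascal's rule.
\end{proof}

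\begin{proof}[Proof of Theorem \ref{th2} for $n\geq4$]
We use induction on $n$. By Remark \ref{crit} it is enough to treat the
critical values of $s$, and to check that they are at least $2c$.

Suppose first that $n=4$ and $d\leq4$. Lemma \ref{hyp} with $c=e=0$ settles the
critical values as follows:
$$\begin{array}{c|c|c|c}
d&s&(a,b)&(\rho,\tau)\\ \hline
3&5&(4,1)&(0,2)\\
3&6&(4,2)&(0,-2)\\
4&10&(7,3)&(3,0)\\
4&11&(8,3)&(-1,-1)
\end{array}$$

In all other cases define integers $a,e,b$ by
\begin{equation}\label{div}
\binom{d+n-1}{n}=(a+1)d+e,\qquad 0\leq e\leq d-1,\qquad b=s-a.
\end{equation}
Lemma \ref{ap}(i) gives $a,b\geq c$, hence $s\geq2c$, and also $b\geq2e$. Since
$\rho=0$, Lemma \ref{hyp} finishes the proof once we know that $X_{n-1}(b,e)$
is good.

For $n\geq5$ this is the induction hypothesis. Note that $e=0$ when $n=5$ and
$d=3,4$, because $\binom75=3\cdot7$ and $\binom85=4\cdot14$. For $n=4$ and
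$e=0$ it is the case $n=3$ of the theorem. For $n=4$ and $e>0$ it is
Proposition \ref{conics}, whose hypotheses hold by Lemma \ref{ap}.
\end{proof}

\section{Appendix: Calculations}\label{app}

\begin{lem}\label{ap}
Let $n\geq5$, $d\geq3$, or $n=4$, $d\geq5$. Let $0\leq c\leq d-1$, let $s$ be
critical, and define $a,e,b$ by \eqref{div}. Then:
\begin{itemize}
\item[(i)] $a\geq d-1$ and $b\geq\max\{d-1,2e\}$;
\item[(ii)] if $n=4$ and $e>0$, then $d\geq8$, $e\leq3d/4$ and
$b\leq(d+1)(d+4)/8$.
\end{itemize}
\end{lem}

\begin{proof}
Put
$$\alpha=\frac1d\binom{d+n-1}{n}=\frac1n\binom{d+n-1}{n-1},\qquad
\beta=\frac{(n-1)(\alpha-d)}{d+1}.$$
Then $\alpha=a+1+e/d$ and $\binom{d+n}n=(d+n)\alpha$. Substituting in the
definition of $v_n(s,c)$ gives
\begin{equation}\label{b}
b=\beta+\frac ed+\frac{c-v_n(s,c)}{d+1}.
\end{equation}
As $s$ is critical, $b>\beta-1$. Also, $\beta>0$ implies $\alpha>d$ and so
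$a\geq d-1$. Thus (i) follows once we show that $\beta\geq\max\{d-1,2e\}$.

For $n=5$ we have
$$\beta=2(d-1)+\frac{(d-1)(d-3)(d^2+14d+28)}{30(d+1)}\geq2(d-1).$$
Since $\alpha$ increases with $n$, the bound $\beta\geq2(d-1)$ holds for all
$n\geq5$, and it suffices.

For $n=4$ the number $4\alpha$ is an integer, so $e\leq3d/4$. Moreover
$$\beta=\frac{(d+2)(d+3)}8-\frac{3d}{d+1}>\frac{d^2+5d-18}8.$$
The last fraction is at least $d-1$ for $d\geq5$, and at least $3d/2\geq2e$ for
$d\geq9$. For $d=5,6,7,8$ we have $\binom{d+3}4=70,126,210,330$, so
$e=0,0,0,2$ and $2e\leq d-1$. This proves (i), and shows that $e>0$ forces
$d\geq8$. Finally, \eqref{b} gives
\[
b\leq\beta+\frac34+\frac{2d-1}{d+1}=\frac{(d+1)(d+4)}8.\qedhere
\]
\end{proof}

\begin{thebibliography}{BDSSS19}

\bibitem[Ala19]{A}
T. Aladpoosh, \emph{Postulation of generic lines and one double line in $\PP^n$
in view of generic lines and one multiple linear space}, Selecta Math. (N.S.)
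25 (2019), Paper no. 9; arXiv:1606.02974. Our comparisons refer to the 2016
arXiv text.

\bibitem[AB14]{AB}
T. Aladpoosh, E. Ballico, \emph{Postulation of disjoint unions of lines and a
multiple point}, Rend. Sem. Mat. Univ. Politec. Torino 72 (2014), 127--145.

\bibitem[AC17]{AC}
T. Aladpoosh, M. V. Catalisano, \emph{On the Hartshorne--Hirschowitz theorem},
arXiv:1708.07610.

\bibitem[Bal16]{B1}
E. Ballico, \emph{Postulation of disjoint unions of lines and a multiple point,
II}, Mediterr. J. Math. 13 (2016), 1449--1463.

\bibitem[Bal21]{B2}
E. Ballico, \emph{The Hilbert function of general unions of lines and double
lines in the projective space}, arXiv:2109.05452.

\bibitem[BEF17]{BEF}
E. Ballico, Ph. Ellia, C. Fontanari, \emph{Maximal rank of space curves in the
range A}, arXiv:1705.10113.

\bibitem[BDSSS19]{BDSSS}
Th. Bauer, S. Di Rocco, D. Schmitz, T. Szemberg, J. Szpond, \emph{On the
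postulation of lines and a fat line}, J. Symbolic Comput. 91 (2019), 3--16.

\bibitem[CCG11]{CCG3}
E. Carlini, M. V. Catalisano, A. V. Geramita, \emph{3-dimensional sundials},
Cent. Eur. J. Math. 9 (2011), 949--971.

\bibitem[CCG16]{CCG4}
E. Carlini, M. V. Catalisano, A. V. Geramita, \emph{On the Hilbert function of
lines union one non-reduced point}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15
(2016), 69--84.

\bibitem[CM98]{CM}
C. Ciliberto, R. Miranda, \emph{Interpolation on curvilinear schemes},
J. Algebra 203 (1998), 677--678.

\bibitem[HH82]{HH}
R. Hartshorne, A. Hirschowitz, \emph{Droites en position g\'en\'erale dans
l'espace projectif}, in: Algebraic Geometry (La R\'abida, 1981), Lecture Notes
in Math. 961, Springer, Berlin, 1982, 169--188.

\bibitem[Hir81]{Hir}
A. Hirschowitz, \emph{Sur la postulation g\'en\'erique des courbes
rationnelles}, Acta Math. 146 (1981), 209--230.

\end{thebibliography}
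\end{document}
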